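\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathcal{HS}}

\title{Locality and equidistributed periodic orbits\\ near stable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona, Edtmair and Prasad proved that a rational stable hypersurface in a symplectic $4$-manifold is a $C^\infty$-limit of stable hypersurfaces near which closed characteristics generically equidistribute. We give a short proof. The main observation is that generic equidistribution is a local property, by the Kuratowski--Ulam theorem, so that no perturbations have to be glued. From KAM theory we use only Moser's invariant curve theorem. We also show that rational stable Hamiltonian structures are dense among stable ones, which makes their theorem on geodesible volume-preserving flows a direct corollary.
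\end{abstract}

\section{Introduction}

In low dimensions, the $C^\infty$-closing lemma often holds in a quantitative form: the periodic orbits of a generic system, suitably weighted, approximate the invariant volume. Irie \cite{Ir} proved this for Reeb flows on closed three-manifolds. Prasad \cite{P} proved it for rational Hamiltonian isotopy classes of area-preserving maps of closed surfaces, and Pirnapasov and Prasad \cite{PP} extended this to surfaces with boundary.

Fish and Hofer \cite{FH} posed the closing problem for hypersurfaces in symplectic manifolds. Cardona, Edtmair and Prasad \cite{CEP} recently obtained an equidistribution theorem in this setting for stable hypersurfaces, a class that contains both contact manifolds and mapping tori. The aim of this paper is to give a simpler proof of their theorem.

\paragraph{Equidistribution near rational stable hypersurfaces.}
Let $(W,\Omega)$ be a symplectic four-manifold. We write $\HS(W)$ for its space of closed cooriented embedded hypersurfaces, with the $C^\infty$ topology. For $M\in\HS(W)$ put $\omega=\Omega|_M$. The \emph{characteristics} of $M$ are the oriented leaves of $\ker\omega$. The closed ones are \emph{equidistributed} if there are finite positive linear combinations $C_n$ of them such that
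\[
\int_{C_n}\eta\longrightarrow\int_M\eta\wedge\omega\qquad\text{for every }\eta\in\Omega^1(M).
\]
We call $M$ \emph{rational} if $[\omega]$ is a real multiple of a rational class. We call it \emph{stable} if there are a one-form $\lambda$ and a function $f$ with
\begin{equation}\label{eq:stable}
\lambda\wedge\omega>0,\qquad d\lambda=f\omega.
\end{equation}
Throughout, ``generic'' means ``in a residual set''.

\begin{defi}[\cite{CEP}]
A hypersurface has the \emph{neighboring equidistribution property} if a generic element of some neighborhood of it in $\HS(W)$ has equidistributed closed characteristics.
\end{defi}

\begin{theorem}[{\cite[Theorem 3]{CEP}}]\label{thm:main}
Every $C^\infty$-neighborhood of a rational stable hypersurface $M\subset(W,\Omega)$ contains a stable hypersurface with the neighboring equidistribution property.
\end{theorem}

\paragraph{Locality and confinement.}
We deduce Theorem~\ref{thm:main} from two independent statements. An \emph{invariant domain} in a hypersurface is an open union of characteristics whose boundary has measure zero. Equidistribution makes sense for such a domain; see Section~\ref{ss:domains}. The first statement says that it holds generically in all invariant domains that stay near one level set of $f$.

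\begin{theorem}\label{thm:local}
Let $M$ be rational and stable, and let $c\in f(M)$. There are an open set $O_c\subset W$ containing $f^{-1}(c)\subset M$ and an open neighborhood $\mathcal U_c\subset\HS(W)$ of $M$ with the following property. For generic $S\in\mathcal U_c$, every invariant domain of $S$ with closure in $O_c$ is equidistributed.
\end{theorem}

The second statement provides such domains. Identify a neighborhood of $M$ with the collar $((-\varepsilon,\varepsilon)\times M,\ \omega+d(s\lambda))$, and let $F(s,p)=f(p)$.

\begin{theorem}\label{thm:confine}
Let $M$ be stable and let $\delta>0$. There is a stable hypersurface $M'$, arbitrarily $C^\infty$-close to $M$, with the following property. Every hypersurface sufficiently $C^\infty$-close to $M'$ is, up to a null set, a finite disjoint union of invariant domains on each of which $F$ varies by at most $\delta$.
\end{theorem}

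For Theorem~\ref{thm:local}, we embed a neighborhood of $f^{-1}(c)$ in one closed contact manifold or mapping torus, and transfer the residual set of Irie or Prasad from there. For Theorem~\ref{thm:confine}, we take $M'$ to be the graph of an explicit polynomial in $f$. Theorem~\ref{thm:main} follows by intersecting finitely many residual sets.

\begin{Remark}
The idea of separating contact and fibered regions by KAM tori is due to \cite{CEP}, and we keep it. In that paper each region is perturbed to produce nearly equidistributed orbits. The perturbations are cut off behind a second family of tori, the mass lost near the tori is estimated, and a Baire argument with non-degenerate orbits concludes. The transfer in Section~\ref{ss:transfer} replaces all of these steps.

As a result, we need only the existence of invariant tori. Birkhoff normal forms, smooth dependence of the tori, and accumulation by further tori play no role. Nor do we use equidistribution on surfaces with boundary, the structure theorem of \cite{CV}, the slope perturbation of \cite{CR}, or the realization of perturbed two-forms by embeddings. Apart from textbook facts, we quote Theorems~\ref{thm:irie}, \ref{thm:prasad} and~\ref{thm:moser}, versions of which are also inputs to \cite{CEP}. Two lemmas of Cieliebak and Volkov are included with proofs. The criterion \cite[Theorem 4]{CEP} on twist KAM splittings is neither used nor reproved.
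\end{Remark}

\paragraph{Volume-preserving flows.}
A nowhere-vanishing vector field $X$ preserving a volume form $\mu$ on a closed three-manifold is \emph{geodesible} if $\omega=\iota_X\mu$ satisfies \eqref{eq:stable} for some $\lambda$ and $f$.

\begin{theorem}[{\cite[Theorem 6]{CEP}}]\label{thm:flows}
Every geodesible $\mu$-preserving vector field is a $C^\infty$-limit of $\mu$-preserving vector fields $X'$ for which $\iota_{X'}\mu$ has equidistributed closed characteristics.
\end{theorem}

It is left undecided in \cite[Section 4.3]{CEP} whether $\iota_X\mu$ can be made rational by a small perturbation that keeps it stable, and the proof of Theorem~\ref{thm:main} is adapted instead. Proposition~\ref{prop:rational} shows that it can.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains background material. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, and Theorems~\ref{thm:main} and~\ref{thm:flows} are deduced in Section~\ref{sec:main}. Section~\ref{sec:tori}, which relies only on Section~\ref{sec:prelim}, proves Theorem~\ref{thm:confine}.

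\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonian structures and graphs}

A \emph{Hamiltonian structure} on a closed oriented three-manifold $M$ is a closed nowhere-vanishing two-form $\omega$. The terminology of the introduction applies to any such form. A \emph{framing} is a one-form $\kappa$ with $\kappa\wedge\omega>0$. Its \emph{Reeb field} $R$ is given by $\iota_R\omega=0$ and $\kappa(R)=1$, and it orients the characteristics. We give
\[
B_\varepsilon(M)=\{h\in C^\infty(M):\max|h|<\varepsilon\}
\]
the $C^\infty$ topology. It is an open subset of a separable Fr\'echet space.

Let $M\in\HS(W)$ and let $\kappa$ be any framing. By the coisotropic neighborhood theorem \cite{Go}, $M$ has a neighborhood $(-\varepsilon,\varepsilon)\times M$ on which $\Omega=\omega+d(s\kappa)$. We call it a \emph{$\kappa$-collar}. Taking graphs identifies $B_\varepsilon(M)$ with an open neighborhood of $M$ in $\HS(W)$. The graph of $h$ carries the Hamiltonian structure $\omega+d(h\kappa)$.

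We use two facts about Baire category. First, the preimage of a residual set under a continuous open map is residual. Second, if $A$ and $B$ are non-empty Polish spaces, then the projection to $A$ of a residual subset of $A\times B$ is residual. The latter is part of the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}.

\subsection{Invariant domains}\label{ss:domains}

An invariant domain $D$ is \emph{equidistributed} if there are finite positive combinations $C_n$ of closed characteristics in $D$ with $\int_{C_n}\eta\to\int_D\eta\wedge\omega$ for every $\eta\in\Omega^1(M)$. This depends only on the Hamiltonian structure near $\overline D$.

\begin{lemma}\label{lem:domains}
If $\omega$ has equidistributed closed characteristics, then every invariant domain is equidistributed. Conversely, if finitely many disjoint equidistributed invariant domains cover $M$ up to a null set, then $\omega$ has equidistributed closed characteristics.
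\end{lemma}

\begin{proof}
Let $C_n$ be an equidistributed sequence and $\kappa$ a framing. The positive measures $g\mapsto\int_{C_n}g\kappa$ converge to $\kappa\wedge\omega$ on smooth functions, including the constant $1$, and hence weakly. By the portmanteau theorem they converge on every bounded Borel function that is continuous almost everywhere. Apply this to $\mathbf 1_D\cdot\eta(R)$. Since $\eta(R)\,\kappa\wedge\omega=\eta\wedge\omega$, the orbits of $C_n$ that lie in $D$ equidistribute in $D$. For the converse, add the sequences.
\end{proof}

\subsection{Closed contact manifolds and mapping tori}

\begin{theorem}[{Irie \cite[Theorem 1.1]{Ir}}]\label{thm:irie}
Let $\alpha$ be a contact form on a closed three-manifold $Y$, oriented by $\alpha\wedge d\alpha$. For a generic positive function $g\in C^\infty(Y)$, the form $d(g\alpha)$ has equidistributed closed characteristics.
\end{theorem}

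Let $\phi$ be an area-preserving diffeomorphism of a closed connected surface $(\Sigma,\tau)$. The form $\tau$ induces a Hamiltonian structure $\tau_\phi$ on the mapping torus $Y_\phi=[0,1]\times\Sigma/(1,p)\sim(0,\phi(p))$. If $\tau_\phi$ is rational, then $\phi$ is called monotone in \cite{P}.

\begin{theorem}[{Prasad \cite[Theorem 1.2]{P}}]\label{thm:prasad}
Suppose that $\tau_\phi$ is rational. For a $C^\infty$-generic map in $\phi\circ\operatorname{Ham}(\Sigma,\tau)$, the measure $\tau$ is a weak limit of finite positive combinations of counting measures of periodic orbits.
\end{theorem}

We restate both results in terms of graphs.

\begin{defi}
A \emph{model} $(Y,\omega,\kappa)$ is a closed oriented three-manifold with a Hamiltonian structure and a framing, such that either $d\kappa=c\omega$ for a constant $c\neq0$, or $\omega$ is rational and $\kappa$ is closed with integer periods.
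\end{defi}

\begin{corollary}\label{cor:model}
Let $(Y,\omega,\kappa)$ be a model and let $\varepsilon>0$ be small. For generic $u\in B_\varepsilon(Y)$, the form $\omega+d(u\kappa)$ has equidistributed closed characteristics.
\end{corollary}

\begin{proof}
We may assume that $Y$ is connected. In the first case $\alpha=\kappa/c$ is a contact form and $\omega+d(u\kappa)=d((1+cu)\alpha)$, so Theorem~\ref{thm:irie} applies. The sign of $c$ is irrelevant, because reversing the orientation of $Y$ changes the signs of both $\int_{C_n}\eta$ and $\int_Y\eta\wedge\omega$.

In the second case, after rescaling, $\kappa=dt$ for a fibration $t:Y\to\R/\Z$ with connected fiber $\Sigma$. The Reeb flow identifies $(Y,\omega)$ with some $(Y_\phi,\tau_\phi)$. View $u$ as a Hamiltonian on $[0,1]\times\Sigma$, with flow $\psi^t_u$. The return map of $\omega+d(u\,dt)$ on $\{t=0\}$ is $P(u)=\phi\circ\psi_u^1$. If the periodic orbits of $P(u)$ equidistribute, then so do the closed characteristics: integrate a test form along each first-return segment and use Fubini's theorem.

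By Theorem~\ref{thm:prasad}, it remains to see that the continuous map $P:C^\infty(Y)\to\phi\circ\operatorname{Ham}(\Sigma,\tau)$ is open. A Hamiltonian diffeomorphism $C^\infty$-close to the identity equals $\psi_K^1$ for a $C^\infty$-small $K$ vanishing near $t=0,1$. This is the standard consequence of Weinstein's chart and the discreteness of the flux group \cite[Section 10.2]{MS}. Then $P(u)\circ\psi^1_K=P\big(u+K_t\circ(\psi_u^t)^{-1}\big)$, which proves openness.
\end{proof}

\subsection{Level sets of a stable Hamiltonian structure}

Let $\omega,\lambda,f$ satisfy \eqref{eq:stable}. Differentiating gives $df\wedge\omega=0$. The next two lemmas and the ideas of their proofs are due to Cieliebak and Volkov; see \cite[Theorem 3.3 and Proposition 3.23]{CV}. We write $\T=\R/\Z$. A \emph{constant form} on $\T^2$ is a real linear combination of $dx$ and $dy$.

\begin{lemma}\label{lem:angles}
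Let $I$ be a compact interval of regular values of $f$. Each component of $f^{-1}(I)$ has coordinates $(r,x,y)\in I\times\T^2$ in which
\[
f=r,\qquad \omega=dr\wedge\beta_r,\qquad dr\wedge\lambda=dr\wedge\gamma_r.
\]
Here $\beta_r$ and $\gamma_r$ are smooth paths of constant forms with $\beta_r\wedge\gamma_r\ne0$.
\end{lemma}

\begin{proof}
The Reeb field $R$ of $\lambda$ satisfies $df(R)=0$, so there is a unique vector field $V$ with $\lambda(V)=0$ and $\iota_V\omega=df$. The flow of $R$ preserves $\lambda$, $\omega$ and $f$, and hence $V$. Thus $R$ and $V$ commute and frame the regular levels of $f$. As in the Arnold--Liouville theorem, a section over $I$ and a basis of the period lattice give coordinates in which $f=r$ and $R,V$ are constant on each torus. Since $\omega(R,V)=0$, we can write $\omega=dr\wedge\beta$. On the pair $(R,V)$, the forms $\beta$ and $\lambda$ take the values $(0,-1)$ and $(1,0)$. So they restrict to independent constant forms on each torus.
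\end{proof}

\begin{lemma}\label{lem:flat}
For each $c\in\R$ there is a framing $\lambda_c$ with $d\lambda_c=\sigma_c(f)\,\omega$, where $\sigma_c\in C^\infty(\R)$ equals $c$ on an open interval $J_c\ni c$.
\end{lemma}

\begin{proof}
For a compactly supported smooth function $g$ on $\R$, the form $g(f)\omega$ is closed. Its class $L(g)\in H^2(M;\R)$ is linear in $g$ and continuous under uniform convergence. Let $E$ be the space of those $g$ that vanish near $c$.

Choose $g_n\to0$ uniformly, with each $g_n(t)$ equal to $t-c$ near $c$. We have $g_n-g_m\in E$, and $L(E)$ is closed because it is finite-dimensional. Letting $m\to\infty$ gives $L(g_n)\in L(E)$. Subtract from $g_n$ the image of $L(g_n)$ under a fixed linear right inverse $L(E)\to E$ of $L$. This keeps both properties of $g_n$ and makes $g_n(f)\omega$ exact.

These exact forms tend to zero in $C^0$. By the elliptic $L^p$ estimate, their smooth Hodge primitives $\eta_n=d^*\Delta^{-1}(g_n(f)\omega)$ tend to zero in $W^{1,4}$, and hence in $C^0$. For large $n$, take $\lambda_c=\lambda-\eta_n$ and $\sigma_c(t)=t-g_n(t)$.
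\end{proof}

\section{Equidistribution near a level set}\label{sec:local}

In this section $M$ is a rational stable hypersurface and $c\in f(M)$. We embed a neighborhood of $f^{-1}(c)$ in a model and then prove Theorem~\ref{thm:local}.

\subsection{Embedding in a model}

Capping off the boundary is also used in \cite{PP,CEP}. The construction below treats the contact and fibered cases together. It makes the framing invariant near the boundary and collapses a circle direction, as in \cite{CV2}.

\begin{lemma}\label{lem:cap}
There are a compact domain $N\subset M$ containing $f^{-1}(c)$ in its interior, a framing $\kappa$ on $M$, and a model $(Y,\hat\omega,\hat\kappa)$ containing $N$, such that $(\hat\omega,\hat\kappa)=(\omega,\kappa)$ on $N$.
\end{lemma}

\begin{proof}
By Sard's theorem there are regular values $a<c<b$ in $J_c$. (Values that are not attained count as regular.) Choose $\ell>0$ so that $[a,a+\ell]$ and $[b-\ell,b]$ consist of regular values and avoid $c$. Put
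\[
N^+=f^{-1}[a,b],\qquad N=f^{-1}[a+\ell,b-\ell].
\]
If $c\neq0$, let $\kappa=\lambda_c$. If $c=0$, we follow Tischler \cite{Ti}. Add to $\lambda_0$ a small one-form on $M$ that is closed on $N^+$, so that the sum has rational periods on $N^+$. Let $\kappa$ be a positive multiple of the sum with integer periods there. In both cases $\kappa$ is a framing on $M$, and $d\kappa=c\omega$ on $N^+$.

\medskip
\emph{Making the ends invariant.} By Lemma~\ref{lem:angles} and an affine change of $r$, each component of $\overline{N^+\setminus N}$ is a copy of $[0,\ell]\times\T^2$, attached to $N$ along $r=0$, with $\omega=dr\wedge\beta_r$. The form $\kappa-c\int_0^r\beta_t\,dt$ is closed there. Hence
\[
\kappa=\theta_r+dG,\qquad \theta_r'=c\beta_r,
\]
for a function $G$ and a path of constant forms $\theta_r$. The restriction of $G$ to each torus has a critical point, and $dG\wedge\omega=0$ at that point. So $\theta_r\wedge\omega>0$ at that point, and therefore on the whole torus. Let $\chi(r)\in[0,1]$ equal $1$ near $0$ and $0$ near $\ell$, and set $\hat\kappa=\theta_r+d(\chi G)$. Then $d\hat\kappa=c\omega$, and
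\[
\hat\kappa\wedge\omega=(1-\chi)\,\theta_r\wedge\omega+\chi\,\kappa\wedge\omega>0.
\]

\emph{Closing the ends.} Prolong the paths $\theta$ and $\beta$ to a longer interval $[0,r_*]$, keeping $\theta'=c\beta$ and $\theta\wedge\beta\neq0$, so that near $r_*$
\[
\beta_r=\pm dx,\qquad\theta_r=q\,dy\pm c\,(r-r_*)\,dx
\]
for a constant $q\ne0$. This is possible in both cases. If $c\neq0$, the two conditions say that the plane curve $\theta$ has non-zero angular velocity about the origin. We let it go on turning until it reaches the $dy$-axis along a segment parallel to the $dx$-axis. If $c=0$, then $\theta$ is a fixed non-zero integral form, so it equals $q\,dy$ after a change of $(x,y)$ in $\operatorname{SL}(2,\Z)$. The path $\beta$ is then free to move in an open half-plane containing $dx$ or $-dx$.

Use $\hat\omega=dr\wedge\beta_r$ and $\hat\kappa=\theta_r$ on the prolonged end, and collapse the $x$-circles at $r=r_*$. In the polar coordinates $(\sqrt{r_*-r},\,2\pi x)$ on a disk, $(r-r_*)\,dx$ is a smooth one-form and $dr\wedge dx$ is a smooth area form. Doing this at every end gives a closed manifold $Y$, the union of $N$ and finitely many solid tori. It carries a Hamiltonian structure $\hat\omega$ and a framing $\hat\kappa$ with $d\hat\kappa=c\hat\omega$. If $c\neq0$, we are done.

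\medskip
\emph{Rationality.} Let $c=0$. Every loop in $Y$ is homotopic into $N$, so $\hat\kappa$ has integer periods. Choose $A\neq0$ such that $A[\omega]$ is a rational class. The classes in $H^2(Y;\R)$ that restrict to $A[\omega|_N]$ form an affine subspace defined over $\Q$. It contains $A[\hat\omega]$, and its rational points are dense in it. Every class that restricts to zero on $N$ has a representative vanishing on $N$. So we can make $\hat\omega$ rational by adding an arbitrarily small closed form that vanishes on $N$. The closed form $\hat\kappa$ remains a framing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{ss:transfer}

Take $N$, $\kappa$ and $(Y,\hat\omega,\hat\kappa)$ from Lemma~\ref{lem:cap}, and a $\kappa$-collar $(-\varepsilon,\varepsilon)\times M$ with $\varepsilon$ small. By Corollary~\ref{cor:model}, the set $\mathcal G$ of all $u\in B_\varepsilon(Y)$ for which $\hat\omega+d(u\hat\kappa)$ has equidistributed closed characteristics is residual.

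Choose a smooth function $\chi$ with values in $[0,1]$, supported in the interior of $N$ and equal to $1$ on an open neighborhood $U$ of $f^{-1}(c)$. Let $O_c=(-\varepsilon,\varepsilon)\times U$, and let $\mathcal U_c$ be the set of graphs of functions in $B_\varepsilon(M)$. Consider
\[
\Phi:B_\varepsilon(M)\times B_\varepsilon(Y)\longrightarrow B_\varepsilon(Y),\qquad\Phi(h,g)=\chi h+(1-\chi)g.
\]
The same formula defines a continuous linear map $C^\infty(M)\times C^\infty(Y)\to C^\infty(Y)$. This map is onto, since it sends $(h,u)$ to $u$ whenever $h$ extends $u|_N$. By the open mapping theorem $\Phi$ is open, so $\Phi^{-1}(\mathcal G)$ is residual. By the Kuratowski--Ulam theorem, for generic $h\in B_\varepsilon(M)$ there is some $g$ with $u=\Phi(h,g)\in\mathcal G$.

For such $h$ we have $u=h$ on $U$, and so
\[
\omega+d(h\kappa)=\hat\omega+d(u\hat\kappa)\qquad\text{on }U.
\]
An invariant domain of the left side with closure in $U$ is therefore an invariant domain of the right side. It is equidistributed by Lemma~\ref{lem:domains}.\qed

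\section{Equidistribution near stable hypersurfaces}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

In the $\lambda$-collar, consider the compact sets
\[
Q(c,\delta)=\{(s,p):|s|\le\delta,\ |f(p)-c|\le\delta\}.
\]
They decrease to $\{0\}\times f^{-1}(c)$ as $\delta\to0$. So for each $c\in f(M)$ there is $\delta_c>0$ with $Q(c,2\delta_c)\subset O_c$. Cover $f(M)$ by finitely many intervals $(c_i-\delta_{c_i},c_i+\delta_{c_i})$, and let $\delta=\min_i\delta_{c_i}$. Then every $Q(c,\delta)$ with $c\in f(M)$ lies in some $O_{c_i}$. Let $\mathcal U=\bigcap_i\mathcal U_{c_i}$. The conclusion of Theorem~\ref{thm:local} holds for all the $c_i$ at once on a residual subset $\mathcal R$ of $\mathcal U$.

Apply Theorem~\ref{thm:confine} with this $\delta$, choosing $M'\in\mathcal U$ inside $\{|s|<\delta\}$. Let $\mathcal V\subset\mathcal U$ be a small open neighborhood of $M'$. Up to a null set, each $S\in\mathcal V$ is a finite disjoint union of invariant domains. Each of these has its closure in some $Q(c,\delta)$, and hence in some $O_{c_i}$. If $S\in\mathcal R$, all these domains are equidistributed, and $S$ has equidistributed closed characteristics by Lemma~\ref{lem:domains}. Since $\mathcal R\cap\mathcal V$ is residual in $\mathcal V$, the stable hypersurface $M'$ has the neighboring equidistribution property.\qed

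\subsection{Geodesible volume-preserving flows}

The following result is needed only for Theorem~\ref{thm:flows}.

\begin{prop}\label{prop:rational}
Every stable Hamiltonian structure $\omega$ on a closed oriented three-manifold $M$ is a $C^\infty$-limit of rational stable ones.
\end{prop}

\begin{proof}
Choose regular values $r_0<\dots<r_m$ with $f(M)\subset(r_0,r_m)$, so that each $[r_{j-1},r_j]$ lies in one of the intervals $J_c$ of Lemma~\ref{lem:flat}. Choose short open intervals $I_j\ni r_j$ whose closures are disjoint and consist of regular values, with $I_j\subset J_0$ whenever $r_j\in J_0$. Let $K$ be the union of the disjoint compact domains
\[
f^{-1}\big([r_{j-1},r_j]\setminus(I_{j-1}\cup I_j)\big),\qquad\text{for those $j$ with }[r_{j-1},r_j]\not\subset J_0.
\]
On each of them $\omega=d\lambda_c/c$ for some $c\ne0$. So $[\omega]$ belongs to the kernel $H$ of $H^2(M;\R)\to H^2(K;\R)$. This subspace is defined over $\Q$, and it is the image of the compactly supported cohomology of $M\setminus K$. A component of $M\setminus K$ that does not lie in $f^{-1}(J_0)$ is a component $I_j\times\T^2$ of some $f^{-1}(I_j)$. We call it a neck.

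Write $d\lambda_0=g\omega$. The function $g$ depends only on $r$ on the necks and vanishes on the other components of $M\setminus K$. We may assume that it is non-constant on each neck. Indeed, if it is constant on one, take a small non-zero function $b$, compactly supported in $I_j$, with $\int b(r)\beta_r\,dr=0$. Adding the compactly supported form $\int^r b(t)\beta_t\,dt$ to $\lambda_0$ replaces $g$ by $g+b$ on that neck.

On each neck we can now choose a compactly supported $\rho(r)$ with $\int\rho=1$ and $\int g\rho=0$. The space $H$ is spanned by the classes of finitely many closed forms $\zeta_i$ of two kinds: the forms $\rho\,dr\wedge dx$ and $\rho\,dr\wedge dy$ on the necks, and forms compactly supported in the other components of $M\setminus K$. In every case $g\zeta_i=d\xi_i$ on $M$, where $\xi_i$ is $(\int^r g\rho)\,dx$, $(\int^r g\rho)\,dy$ or $0$. Therefore
\[
d\Big(\lambda_0+\sum t_i\xi_i\Big)=g\,\Big(\omega+\sum t_i\zeta_i\Big),
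\]
and $\omega+\sum t_i\zeta_i$ is stable for all small $t_i$. Rational classes are dense in $H$, so this form is rational for some arbitrarily small $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Approximate $\iota_X\mu$ by a rational stable $\omega'$, with stabilizing form $\lambda'$. Apply Theorem~\ref{thm:main} to $\{0\}\times M$ in $((-\varepsilon,\varepsilon)\times M,\ \omega'+d(s\lambda'))$. Residual sets are dense, so $\omega'+d(h\lambda')$ has equidistributed closed characteristics for some arbitrarily $C^\infty$-small $h$. Define $X'$ by $\iota_{X'}\mu=\omega'+d(h\lambda')$.
\end{proof}

\section{Confinement by invariant tori}\label{sec:tori}

\subsection{Invariant circles}

We use Moser's theorem in the following qualitative form.

\begin{theorem}[Moser \cite{Mo}]\label{thm:moser}
Let $w:[a,b]\to\R$ be smooth, with $w'$ nowhere zero. Let $\phi:[a,b]\times\T\to\R\times\T$ be a smooth embedding sufficiently $C^\infty$-close to $(r,x)\mapsto(r,x+w(r))$. Suppose that every smooth embedded essential circle meets its image under $\phi$. Then $\phi(C)=C$ for the graph $C$ of some $C^1$ function $\T\to(a,b)$.
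\end{theorem}

\subsection{Proof of Theorem~\ref{thm:confine}}

We work with graphs in the $\lambda$-collar and write $\omega_h=\omega+d(h\lambda)$. When a graph is identified with $M$, the function $F$ becomes $f$. Choose regular values $r_0<\dots<r_m$ of $f$, with gaps smaller than $\delta/3$ and with $f(M)\subset(r_0,r_m)$. For small $t>0$, let $M'$ be the graph of
\[
h_0=k\circ f,\qquad k(r)=t\prod_{j=0}^m(r-r_j)^2.
\]
Its Hamiltonian structure is
\begin{equation}\label{eq:graph}
\omega_{h_0}=(1+fk(f))\,\omega+k'(f)\,df\wedge\lambda.
\end{equation}

\emph{Stability.} For small $t$ we have $1+rk(r)>0$ on $[r_0,r_m]$. Let $a(r)>0$ solve the linear equation $a'=a\,rk'/(1+rk)$ there. By \eqref{eq:graph}, the form $a(f)\lambda$ is a framing of $\omega_{h_0}$, and
\[
d(a(f)\lambda)=a(f)f\,\omega+a'(f)\,df\wedge\lambda=\frac{a(f)f}{1+fk(f)}\;\omega_{h_0}.
\]
Hence $M'$ is stable.

\medskip
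\emph{Twist.} Near a component of $f^{-1}(r_j)$, Lemma~\ref{lem:angles} and \eqref{eq:graph} give $\omega_{h_0}=dr\wedge\tilde\beta_r$, where $\tilde\beta=(1+rk)\beta+k'\gamma$. Since $k(r_j)=k'(r_j)=0$, we have
\[
\tilde\beta\wedge\tilde\beta'=\beta\wedge\beta'+k''(r_j)\,\beta\wedge\gamma\qquad\text{at }r=r_j.
\]
The right side is a non-constant affine function of $t$. There are finitely many components to consider, so it is non-zero on all of them for every sufficiently small $t>0$. Fix such a $t$. The slope of $\ker\tilde\beta_r$ then has non-zero derivative at $r_j$.

Choose disjoint compact intervals $I_j$ of regular values, centered at $r_j$ and shorter than $\delta/3$. If they are short enough, then on each component $I_j\times\T^2$ of $f^{-1}(I_j)$, after exchanging $x$ and $y$ if necessary, $\ker\omega_{h_0}$ is spanned by
\[
\partial_y+w(r)\,\partial_x,\qquad\text{with $w'$ nowhere zero.}
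\]

\emph{Invariant tori.} Fix one of these components and an interval $[a,b]$ in the interior of $I_j$. Let $h$ be $C^\infty$-close to $h_0$. Then $\ker\omega_h$ is spanned on $I_j\times\T^2$ by a vector field $X$ close to $\partial_y+w\,\partial_x$, with $dy(X)=1$. Its time-one map restricts on $\{y=0\}$ to an embedding
\[
\phi:[a,b]\times\T\longrightarrow I_j\times\T
\]
that is $C^\infty$-close to $(r,x)\mapsto(r,x+w(r))$.

The intersection hypothesis follows from Stokes' theorem, as in \cite[Section 5.3]{CEP}. On $I_j\times\T^2$ the form $\omega_h$ has the primitive $\vartheta=\int_{r_j}^r\beta_v\,dv+h\lambda$. It vanishes on the cylinder swept out by an embedded essential circle $C$ under the flow of $X$, so $\int_C\vartheta=\int_{\phi(C)}\vartheta$. If $C$ and $\phi(C)$ were disjoint, they would bound an annulus in $\{y=0\}$ on which $\omega_h$ integrates to zero. This is impossible, because $\omega_h$ is an area form on $\{y=0\}$.

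Theorem~\ref{thm:moser} now gives an invariant graph. The characteristics through it form an embedded $C^1$ torus in the interior of $I_j\times\T^2$. This torus is homologous to $\{r_j\}\times\T^2$, so it separates the two ends of $I_j\times\T^2$.

\medskip
\emph{Conclusion.} For $h$ close enough to $h_0$, we obtain such a torus in every component of every $f^{-1}(I_j)$. The union of these tori is a null set. Its complement has finitely many components, and each is an invariant domain $D$ of $\omega_h$. No path in $D$ crosses a component of $f^{-1}(I_j)$ from one end to the other, so the interval $f(D)$ contains no $I_j$. But a subinterval of $[r_0,r_m]$ longer than $\delta$ has some $r_j$ in its middle third, and then it contains $I_j$. Hence $f$ varies by at most $\delta$ on $D$.\qed

\end{document}
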